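# The unitarized R-matrix and the crystal commutor beyond finite type

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Drinfeld's unitarized $R$-matrix has a crystal limit for every symmetrizable Kac–Moody algebra, and more generally for Borcherds algebras. Up to explicit signs, the limit is the commutor defined by Kashiwara's involution. This extends the finite type theorem of Kamnitzer and Tingley. It follows from an exact formula for the unitarized $R$-matrix on multiplicity spaces. We then show that the category of crystals has only one coboundary structure. Finally, in finite rank, we find all coboundary structures on the category of integrable representations.

## 1. Introduction

The integrable highest weight representations of a quantum group $U_q(\mathfrak g)$ generate a braided category $Rep$. At $q=0$ they give a monoidal category $Cryst$ of crystals, but the braiding $\sigma^{br}$ does not survive this limit. Drinfeld [D] rescaled the braiding on each isotypic component to obtain a coboundary structure $\sigma^D$ on $Rep$. This paper concerns the behavior of $\sigma^D$, and of all other coboundary structures, at $q=0$.

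For $\mathfrak g$ of finite type, Henriques and Kamnitzer [HK] built a coboundary structure $\sigma^{HK}$ on $Cryst$ from the Schützenberger involution. Kamnitzer and Tingley [KT2] proved that $\sigma^D$ preserves crystal lattices and reduces to $\sigma^{HK}$ up to signs. This is the first main theorem of Tingley's thesis [T]. Its proof uses the longest element of the Weyl group, and so is confined to finite type.

In [KT1] the same authors used Kashiwara's involution to define a commutor $\sigma^{KT}$ for any symmetrizable Kac–Moody algebra. They showed with MV polytopes that it equals $\sigma^{HK}$ in finite type. Savage [S1] then proved, using quiver varieties and folding, that $\sigma^{KT}$ is always a coboundary structure. The problem of finding the crystal limit of $\sigma^D$ in this generality is raised in [T, §3.4], and we know of no solution outside finite type. We solve it here, and also allow imaginary simple roots.

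### 1.1. The crystal limit of Drinfeld's commutor

Throughout, $\mathfrak g$ is a symmetrizable Borcherds algebra in the sense of [JKK]. This class includes all symmetrizable Kac–Moody algebras. For $M\in Rep$, put
$$H(M)=M\Big/\sum_i F_iM,$$
and write $[m]$ for the class of $m$. The $\nu$ weight space of $H(M)$ is the multiplicity space of $V_\nu$ in $M$, so a morphism is determined by its effect on $H$.

Let $*$ be the anti-automorphism of $U^-=U_q^-(\mathfrak g)$ fixing each $F_i$. Let $\pi_\lambda:B_\infty\to B_\lambda\sqcup\{0\}$ be the usual projection. The commutor $\sigma^{KT}$ is specified on highest weight elements by
$$\sigma^{KT}\big(b_\lambda\otimes\pi_\mu(b)\big)=b_\mu\otimes\pi_\lambda(b^*). \tag{1.1}$$
When $\mathfrak g$ has imaginary simple roots, it is part of our claim that this defines a crystal isomorphism. We write $|\beta|$ for the height of $\beta$.

**Theorem 1.1.**

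(i) *For dominant weights $\lambda,\mu$ and $x\in U^-$ of weight $-\beta$,*
$$\sigma^D[v_\lambda\otimes xv_\mu]=(-1)^{|\beta|}\,[v_\mu\otimes x^*v_\lambda].$$

(ii) *If $(\mathcal L_1,B_1)$ and $(\mathcal L_2,B_2)$ are crystal bases of objects of $Rep$, then $\sigma^D(\mathcal L_1\otimes\mathcal L_2)=\mathcal L_2\otimes\mathcal L_1$.*

(iii) *Let $a\in B_1$, $c\in B_2$ and $a\otimes c$ lie in components of highest weights $\lambda$, $\mu$ and $\nu$. Then, modulo $q$,*
$$\sigma^D(a\otimes c)=(-1)^{|\lambda+\mu-\nu|}\,\sigma^{KT}(a\otimes c).$$

It follows that $\sigma^{KT}$ is a coboundary structure for every Borcherds algebra (Corollary 3.7). In particular we get an algebraic proof of Savage's theorem. It also follows that $\sigma^D$ is a signed permutation of the global bases of multiplicity spaces, with no need to set $q=0$ (Corollary 3.8). The use of coinvariants and their canonical bases goes back to Lusztig, who in finite type obtained a similar signed permutation for the cyclic rotation of tensor factors [Lu, Chapters 27–28].

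### 1.2. Uniqueness and classification

By a *cactus commutor* we mean a natural system of isomorphisms $X\otimes Y\to Y\otimes X$ satisfying the cactus relation (2.2). It is a coboundary structure if it also squares to one.

**Theorem 1.2.** *The only cactus commutor on $Cryst$ is $\sigma^{KT}$.*

As far as we know, this is new even in finite type. There it gives $\sigma^{HK}=\sigma^{KT}$ without MV polytopes. On $Rep$ there is more freedom, but only by scalars. Let $P$, $P^+$ and $Q$ be the weight lattice, the dominant weights and the root lattice.

**Theorem 1.3.** *Suppose $P$ has finite rank. The cactus commutors on $Rep$ are exactly the systems acting on the $V_\nu$-isotypic component of $V_\lambda\otimes V_\mu$ as $t(\lambda,\mu,\nu)\,\sigma^D$, where*
$$t(\lambda,\mu,\nu)=\frac{z(\lambda)z(\mu)}{z(\nu)}\;\omega(\lambda,\mu)\;\chi(\lambda+\mu-\nu). \tag{1.2}$$
*Here $z$ is any function on $P^+$, $\omega$ is a bicharacter of $P/Q$, and $\chi$ is a character of $Q$, all with values in $\mathbb Q(q)^\times$. Such a system is a coboundary structure if and only if $t(\lambda,\mu,\nu)\,t(\mu,\lambda,\nu)=1$ whenever $V_\nu$ occurs in $V_\lambda\otimes V_\mu$.*

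Thus every coboundary structure that preserves crystal lattices reduces to $\sigma^{KT}$, up to scalars on isotypic components. The finite type case of Theorem 1.3 is essentially Neshveyev and Tuset's computation of invariant 2-cocycles [NT]. We borrow their plan of first normalizing on the components $V_{\lambda+\mu}$ and $V_{\lambda+\mu-\alpha_i}$.

## 2. Background and notation

### 2.1. Conventions

We follow [JKK, §§1–3], and so take crystal bases at $q=0$. Replacing $q$ by $q^{-1}$ and $K_i$ by $K_i^{-1}$ gives the conventions of [T].

- $(a_{ij})_{i,j\in I}$ is a symmetrizable integral Borcherds–Cartan matrix with even diagonal, and $I$ is finite or countable. An index $i$ is *real* if $a_{ii}=2$ and *imaginary* if $a_{ii}\le0$.
- The simple roots $\alpha_i$ are linearly independent, the $h_i$ are the simple coroots, and $P$ contains fundamental weights $\Lambda_i$. The invariant form is $(\cdot,\cdot)$, and $\rho$ satisfies $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$.
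- For $\beta=\sum\beta_i\alpha_i\in Q_+$ and $\lambda\in P^+$, we write $\lambda\succeq\beta$ if $\lambda(h_i)\ge\beta_i$ for all $i$.
- The ground field is $\mathbb Q(q)$, and $\mathcal A$ is the ring of rational functions regular at $0$. The element $K_i$ acts on weight $\eta$ by $q^{(\alpha_i,\eta)}$, and
$$\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i .$$
- $Rep$ is the category $\mathcal O_{int}$ of [JKK, Definition 3.1]. It is closed under tensor products and semisimple, with simple objects $V_\lambda=U^-v_\lambda$ for $\lambda\in P^+$.
- The kernel of $\pi_\lambda:U^-\to V_\lambda$, $x\mapsto xv_\lambda$, is the left ideal generated by the $F_i^{\lambda(h_i)+1}$ for which $i$ is real or $\lambda(h_i)=0$.
- A superscript $\beta$ denotes the weight space $\beta$ below the top weight, as in $(U^-)^\beta$, $V_\mu^\beta$ or $B_\infty^\beta$. So $\pi_\lambda$ is bijective on $(U^-)^\beta$ if $\lambda\succeq\beta$.
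- A component of $V_\lambda\otimes V_\mu$ or $B_\lambda\otimes B_\mu$ has *depth* $\beta$ if its highest weight is $\lambda+\mu-\beta$. For $M=V_\lambda\otimes V_\mu$, the isotypic component of depth $\beta$ is $M[\beta]$.

### 2.2. Crystal bases

We need three standard results. They are due to Kashiwara [K1] for Kac–Moody algebras, and to Jeong, Kang and Kashiwara [JKK] in general (see §7 there for the first two). We write $e_i,f_i$ for the crystal operators and $\varepsilon_i,\varphi_i$ for the string lengths. For imaginary $i$, the value $\varphi_i(a)$ is $0$ or $\infty$ according as $\mathrm{wt}(a)(h_i)$ is zero or positive.

**(C1)** Each $V_\lambda$ has a crystal basis $(\mathcal L_\lambda,B_\lambda)$, generated from $v_\lambda$ by the lowering Kashiwara operators. Every object of $Rep$ equipped with a crystal basis is isomorphic to a direct sum of triples $(V_\lambda,\mathcal L_\lambda,B_\lambda)$.

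**(C2)** $U^-$ has a crystal basis $(\mathcal L_\infty,B_\infty)$, and $\pi_\lambda(\mathcal L_\infty)=\mathcal L_\lambda$. Modulo $q$, the map $\pi_\lambda$ gives a bijection from $\{b\in B_\infty:\pi_\lambda(b)\ne0\}$ to $B_\lambda$.

**(C3)** A tensor product of crystal bases is a crystal basis. One has $f_i(a\otimes c)=f_ia\otimes c$ if $\varphi_i(a)>\varepsilon_i(c)$, and $f_i(a\otimes c)=a\otimes f_ic$ otherwise.

By (C3), the highest weight elements of $B_\lambda\otimes B$ are the $b_\lambda\otimes c$ with $\varepsilon_i(c)\le\varphi_i(b_\lambda)$ for all $i$. In particular, $b_\lambda\otimes c$ is highest weight if $\varepsilon_i(c)\le\lambda(h_i)$ for all $i$.

The objects of $Cryst$ are the crystals of objects of $Rep$. Its morphisms are the weight preserving maps commuting with all $e_i$ and $f_i$. We write $\iota$ for the embedding $V_{\lambda+\kappa}\to V_\lambda\otimes V_\kappa$ with $v_{\lambda+\kappa}\mapsto v_\lambda\otimes v_\kappa$, and for the corresponding map of crystals. By (C1), it is the inclusion of a direct summand of the crystal basis.

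### 2.3. Coboundary categories and $R$-matrices

In this subsection we adjoin all rational powers of $q$. The universal $R$-matrix exists by [Lu, Chapters 4 and 32] for Kac–Moody algebras and by [KaTa] for Borcherds algebras. In our conventions it is $q^{-(\mathrm{wt},\mathrm{wt})}(1+\sum X_k\otimes Y_k)$, where each $X_k$ has positive weight. So the braiding $\sigma^{br}=\mathrm{Flip}\circ R$ satisfies
$$\sigma^{br}(v\otimes w)=q^{-(\mathrm{wt}\,v,\;\mathrm{wt}\,w)}\,w\otimes v \tag{2.1}$$
for weight vectors $v,w$ with $v$ singular, that is, killed by all $E_i$.

The *cactus relation* is
$$\sigma_{Y\otimes X,\,W}\circ(\sigma_{X,Y}\otimes1)=\sigma_{X,\,W\otimes Y}\circ(1\otimes\sigma_{Y,W}). \tag{2.2}$$
Every braiding satisfies it (see [S2]). Let $Z$ be the natural automorphism of the identity functor which acts on $V_\lambda$ by $q^{(\lambda,\lambda+2\rho)/2}$. Drinfeld's commutor is
$$\sigma^D_{V,W}=\sigma^{br}_{V,W}\circ(Z_V^{-1}\otimes Z_W^{-1})\circ Z_{V\otimes W}.$$
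By naturality, each side of (2.2) for $\sigma^D$ is the same side for $\sigma^{br}$, composed with $(Z_X^{-1}\otimes Z_Y^{-1}\otimes Z_W^{-1})Z_{X\otimes Y\otimes W}$. Hence $\sigma^D$ is a cactus commutor.

## 3. The crystal limit of Drinfeld's commutor

### 3.1. The action of $\sigma^D$ on coinvariants

The formula for $\Delta F_i$ shows that, in $H(V\otimes W)$,
$$[F_iv\otimes w]=-q^{(\alpha_i,\mathrm{wt}\,v)}[v\otimes F_iw]. \tag{3.1}$$
Therefore the maps
$$j_\kappa:M\to H(V_\kappa\otimes M),\quad m\mapsto[v_\kappa\otimes m],\qquad\text{and}\qquad p_{\lambda,\mu}=j_\lambda\circ\pi_\mu:U^-\to H(V_\lambda\otimes V_\mu)$$
are surjective. The following is Theorem 1.1(i).

**Proposition 3.1.** *For $x\in(U^-)^\beta$ we have $\sigma^Dp_{\lambda,\mu}(x)=(-1)^{|\beta|}p_{\mu,\lambda}(x^*)$. Consequently $\sigma^D$ is defined over $\mathbb Q(q)$ and squares to one.*

*Proof.* We may take $x=F_{i_1}\cdots F_{i_r}$. The class $p_{\lambda,\mu}(x)$ is represented by a singular vector of weight $\lambda+\mu-\beta$. So $(Z^{-1}\otimes Z^{-1})Z_{V_\lambda\otimes V_\mu}$ multiplies it by $q^{N_1}$, where
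$$N_1=(\lambda,\mu)-(\lambda+\mu,\beta)+\tfrac12(\beta,\beta)-(\beta,\rho).$$
By (2.1), $\sigma^{br}[v_\lambda\otimes xv_\mu]=q^{N_2}[xv_\mu\otimes v_\lambda]$ with $N_2=-(\lambda,\mu-\beta)$. Applying (3.1) $r$ times gives
$$[xv_\mu\otimes v_\lambda]=(-1)^rq^{N_3}[v_\mu\otimes x^*v_\lambda],$$
where
$$N_3=(\beta,\mu)-\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})=(\beta,\mu)-\tfrac12(\beta,\beta)+(\beta,\rho).$$
Since $N_1+N_2+N_3=0$, the formula follows. The last sentence holds because $p_{\lambda,\mu}$ is surjective and morphisms are determined by their effect on $H$. ∎

### 3.2. Crystal lattices in coinvariants

For a crystal lattice $\mathcal L\subset M$, let $[\mathcal L]$ be its image in $H(M)$.

**Lemma 3.2.** *Let $(\mathcal L,B)$ and $(\mathcal L',B')$ be crystal bases of $M$ and $M'$.*

(i) *The map $\mathcal L/q\mathcal L\to[\mathcal L]/q[\mathcal L]$ takes the highest weight elements of $B$ to a basis, and kills the other elements of $B$.*

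(ii) *A morphism $\phi:M\to M'$ sends $\mathcal L$ into $\mathcal L'$ if and only if $H(\phi)$ sends $[\mathcal L]$ into $[\mathcal L']$. In that case $\phi$ and $H(\phi)$ act modulo $q$ by the same matrix on highest weight elements.*

*Proof.* Decompose both crystal bases as in (C1). The classes of the generating singular vectors form an $\mathcal A$-basis of $[\mathcal L]$, and all lower weight spaces of the summands map to zero. This gives (i). With respect to the two decompositions, $\phi$ is a matrix of scalars, and $H(\phi)$ is the same matrix. This gives (ii). ∎

Let $B_{\lambda,\mu}$ be the set of $b\in B_\infty$ for which $b_\lambda\otimes\pi_\mu(b)$ is nonzero and highest weight. By (C2) and (C3), this set indexes the highest weight elements of $B_\lambda\otimes B_\mu$.

**Lemma 3.3.**

(i) *$p_{\lambda,\mu}(\mathcal L_\infty)=[\mathcal L_\lambda\otimes\mathcal L_\mu]$. Modulo $q$, the map $p_{\lambda,\mu}$ sends $b\in B_{\lambda,\mu}$ to the class of $b_\lambda\otimes\pi_\mu(b)$, and kills the rest of $B_\infty$.*

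(ii) *Let $M$ be $V_\mu$ or $V_\lambda\otimes V_\mu$. If $\kappa\succeq\beta$, then $j_\kappa$ is injective on $M^\beta$.*

(iii) *If $\lambda,\mu\succeq\beta$, then $B_\infty^\beta\subset B_{\lambda,\mu}$, and $p_{\lambda,\mu}$ maps $\mathcal L_\infty^\beta$ isomorphically onto $[\mathcal L_\lambda\otimes\mathcal L_\mu]^\beta$.*

*Proof.* The description of $p_{\lambda,\mu}$ modulo $q$ comes from (C2) and Lemma 3.2(i). It shows that $p_{\lambda,\mu}$ is surjective modulo $q$, so Nakayama's lemma, applied in each weight, gives (i).

Every crystal element $c$ of $M^\beta$ has $\varepsilon_i(c)\le\beta_i$. So if $\kappa\succeq\beta$, all the elements $b_\kappa\otimes c$ are highest weight, and their classes are linearly independent. This proves (ii). Part (iii) follows because $\pi_\mu$ is bijective on $(U^-)^\beta$. ∎

Write $\mathcal L_{\lambda,\mu}[\beta]$ for the intersection of $\mathcal L_\lambda\otimes\mathcal L_\mu$ with the isotypic component of depth $\beta$. By (C1), $\mathcal L_\lambda\otimes\mathcal L_\mu$ is the direct sum of these lattices.

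**Lemma 3.4.** *Fix $\beta\in Q_+$.*

(i) *If $(\mathcal L_\infty^\beta)^*\subset q^{-m}\mathcal L_\infty$, then $\sigma^D(\mathcal L_{\lambda,\mu}[\beta])\subset q^{-m}\mathcal L_{\mu,\lambda}[\beta]$ for all $\lambda,\mu$.*

(ii) *Suppose $*$ preserves $\mathcal L_\infty^\beta$ and $B_\infty^\beta$. Then $\sigma^D(\mathcal L_{\lambda,\mu}[\beta])=\mathcal L_{\mu,\lambda}[\beta]$. Modulo $q$, the map $(-1)^{|\beta|}\sigma^D$ is an isomorphism between the depth $\beta$ parts of $B_\lambda\otimes B_\mu$ and $B_\mu\otimes B_\lambda$, given on highest weight elements by (1.1).*

*Proof.* Part (i) follows from Proposition 3.1 and Lemmas 3.2(ii) and 3.3(i).

In (ii) we may take $m=0$, and the inclusion is an equality because $\sigma^D$ squares to one. So $\sigma^D$ is invertible modulo $q$. If $b\in B_{\lambda,\mu}$ has weight $-\beta$, then $p_{\lambda,\mu}(b)\ne0$, and hence $p_{\mu,\lambda}(b^*)\ne0$. Thus $b^*\in B_{\mu,\lambda}$, and Lemma 3.2(ii) gives (1.1). Finally, a morphism of modules commutes with the Kashiwara operators. ∎

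### 3.3. Kashiwara's involution and the cactus relation

It remains to see that $*$ preserves $\mathcal L_\infty$ and $B_\infty$. For Kac–Moody algebras this is Kashiwara's theorem [K1, K2]. The involution on $B_\infty$ is also known for Borcherds algebras (see [La], [SS]). We give a uniform proof from the cactus relation, whose main step is needed again in Section 4.

**Lemma 3.5.** *Suppose $\beta$ is not a multiple of a simple root, and let $c\in B_\mu^\beta$. There is $\lambda\in P^+$ such that $b_\lambda\otimes c$ lies in a component of $B_\lambda\otimes B_\mu$ of depth $\gamma\notin\{0,\beta\}$. For every $\kappa\succeq\beta$, the element $b_\kappa\otimes b_\lambda\otimes c$ is highest weight.*

*Proof.* Choose $i$ with $n=\varepsilon_i(c)>0$. Put $c'=e_i^nc$ and $\lambda=\sum_{j\ne i}\beta_j\Lambda_j$. Then $\varepsilon_j(c')\le\lambda(h_j)$ for all $j$, so $b_\lambda\otimes c'$ is highest weight. Since $\varphi_i(b_\lambda)=0$, (C3) gives $b_\lambda\otimes c=f_i^n(b_\lambda\otimes c')$. Hence $\gamma=\beta-n\alpha_i$, which is neither $0$ nor $\beta$. The last claim holds because $\varepsilon_j(b_\lambda\otimes c)\le\beta_j$ for all $j$. ∎

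**Proposition 3.6.** *The involution $*$ preserves $\mathcal L_\infty^\beta$ and $B_\infty^\beta$ for every $\beta\in Q_+$.*

*Proof.* We use induction on $|\beta|$. If $\beta$ is zero or a multiple of a simple root, then $*$ is the identity on $(U^-)^\beta$. Assume otherwise, and let $m\ge0$ be the least integer with $(\mathcal L_\infty^\beta)^*\subset q^{-m}\mathcal L_\infty$.

Fix $b\in B_\infty^\beta$, a lift $x\in\mathcal L_\infty^\beta$, and weights $\kappa,\mu\succeq\beta$. Apply Lemma 3.5 to $c=\pi_\mu(b)$ to get $\lambda$ and $\gamma$. Put
$$\mathcal L=\mathcal L_\kappa\otimes\mathcal L_\lambda\otimes\mathcal L_\mu,\qquad \mathcal L'=\mathcal L_\mu\otimes\mathcal L_\lambda\otimes\mathcal L_\kappa,\qquad u=[v_\kappa\otimes v_\lambda\otimes xv_\mu].$$
Let $\Psi$ be $(-1)^{|\beta|}$ times the map (2.2) for $\sigma^D$, acting on $H(V_\kappa\otimes V_\lambda\otimes V_\mu)^\beta$. We compute $\Psi u$ from each side of (2.2).

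*The right side.* The lattice $[\mathcal L]^\beta$ is the direct sum of the pieces $\mathcal K_\delta$ coming from $\mathcal L_\kappa\otimes\mathcal L_{\lambda,\mu}[\delta]$. On $\mathcal K_\delta$, the right side applies $\sigma^D$ first in depth $\delta$ and then in depth $\beta-\delta$. There are two cases.

- If $\delta\notin\{0,\beta\}$, both depths have height less than $|\beta|$. By induction and Lemma 3.4(ii), $\Psi(\mathcal K_\delta)\subset[\mathcal L']$. Moreover, modulo $q$, the map $\Psi$ sends classes of highest weight elements to such classes.
- If $\delta\in\{0,\beta\}$, one depth is $\beta$ and the other is $0$. By Lemma 3.4(i), $\Psi(\mathcal K_\delta)\subset q^{-m}[\mathcal L']$.

By Lemma 3.5, $u=u_0+qu_1$, where $u_1\in[\mathcal L]^\beta$ and $u_0\in\mathcal K_\gamma$ lifts the class of a highest weight element. Therefore
$$\Psi u\in\Psi u_0+q^{1-m}[\mathcal L'], \tag{3.2}$$
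and $\Psi u_0\in[\mathcal L']$ lifts the class of a highest weight element.

*The left side.* We have $\sigma^D(v_\kappa\otimes v_\lambda)=v_\lambda\otimes v_\kappa=\iota(v_{\lambda+\kappa})$. By naturality and Proposition 3.1,
$$\Psi u=H(1\otimes\iota)\;p_{\mu,\lambda+\kappa}(x^*).$$
Both $\mu$ and $\lambda+\kappa$ are $\succeq\beta$. So, by Lemma 3.3(iii), the map $H(1\otimes\iota)\,p_{\mu,\lambda+\kappa}$ identifies $\mathcal L_\infty^\beta$ with a direct summand of $[\mathcal L']$. It identifies $B_\infty^\beta$ with a set of classes of highest weight elements.

If $m\ge1$, then (3.2) gives $x^*\in q^{1-m}\mathcal L_\infty$. Since $b$ was arbitrary and the lifts $x$ generate $\mathcal L_\infty^\beta$, this contradicts the choice of $m$. So $m=0$, and now (3.2) shows that $x^*$ reduces to an element of $B_\infty$. The resulting inclusions are equalities because $*$ is an involution. ∎

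### 3.4. Proof of Theorem 1.1 and consequences

*Proof of Theorem 1.1.* Part (i) is Proposition 3.1. By (C1) and naturality, it suffices to prove (ii) and (iii) for the crystal bases of $V_\lambda$ and $V_\mu$. In that case they follow from Proposition 3.6 and Lemma 3.4(ii). ∎

**Corollary 3.7.** *For every symmetrizable Borcherds algebra, $\sigma^{KT}$ is a coboundary structure on $Cryst$.*

*Proof.* Reduce (2.2) and the identity $\sigma^D\sigma^D=1$ modulo $q$. By Theorem 1.1, each map involved becomes a signed bijection of crystals. Forgetting the signs gives the same identities for $\sigma^{KT}$. ∎

For $b\in B_\infty$, let $G(b)$ be the global basis element [K1, JKK]. It is the unique bar invariant lift of $b$ to $\mathcal L_\infty$ lying in the $\mathbb Q[q,q^{-1}]$-algebra generated by the divided powers of the $F_i$.

**Corollary 3.8.** *The classes $[v_\lambda\otimes G(b)v_\mu]$, for $b\in B_{\lambda,\mu}$, form a basis of $H(V_\lambda\otimes V_\mu)$. If $b\in B_{\lambda,\mu}$ has weight $-\beta$, then $b^*\in B_{\mu,\lambda}$ and*
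$$\sigma^D[v_\lambda\otimes G(b)v_\mu]=(-1)^{|\beta|}\,[v_\mu\otimes G(b^*)v_\lambda].$$

*Proof.* By Lemma 3.3(i) these classes lift a basis modulo $q$. We saw that $b^*\in B_{\mu,\lambda}$ in the proof of Lemma 3.4. The involution $*$ commutes with bar and preserves the integral form, so $G(b)^*=G(b^*)$ by Proposition 3.6. Now apply Proposition 3.1. ∎

## 4. Uniqueness of the crystal commutor

Let $\sigma$ be any cactus commutor on $Cryst$. Comparing weights gives $\sigma(b_\kappa\otimes b_\lambda)=b_\lambda\otimes b_\kappa$. By naturality, $\sigma(b_\kappa\otimes y)=y\otimes b_\kappa$ for every highest weight element $y$ of any crystal. Evaluating (2.2) on $b_\kappa\otimes b_\lambda\otimes c$, with $c\in B_\mu$, we find
$$(1\otimes\iota)\,\sigma(b_{\lambda+\kappa}\otimes c)=\sigma_{B_\kappa,\,B_\mu\otimes B_\lambda}\big(b_\kappa\otimes\sigma(b_\lambda\otimes c)\big). \tag{4.1}$$

*Proof of Theorem 1.2.* We show by induction on $|\beta|$ that $\sigma$ and $\sigma^{KT}$ agree on all components of depth $\beta$. It suffices to compare them on a highest weight element $b_\eta\otimes c$, with $c\in B_\mu^\beta$.

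Suppose $\beta$ is zero or a multiple of a simple root. Then $B_\eta^\beta$ has at most one element, so $B_\mu\otimes B_\eta$ has at most one component of depth $\beta$. Hence the two commutors agree.

Otherwise, take $\lambda$ and $\gamma$ from Lemma 3.5, and choose $\kappa_0\succeq\beta$. Use (4.1) with $\kappa=\kappa_0+\eta$. Its right side involves only components of depths $\gamma$ and $\beta-\gamma$, so by induction it is the same for $\sigma$ and $\sigma^{KT}$. Since $1\otimes\iota$ is injective,
$$\sigma(b_{\lambda+\kappa_0+\eta}\otimes c)=\sigma^{KT}(b_{\lambda+\kappa_0+\eta}\otimes c). \tag{4.2}$$

Now use (4.1) with $(\lambda,\kappa)$ replaced by $(\eta,\lambda+\kappa_0)$. Since $\sigma(b_\eta\otimes c)$ is highest weight, it reads
$$(1\otimes\iota)\,\sigma(b_{\lambda+\kappa_0+\eta}\otimes c)=\sigma(b_\eta\otimes c)\otimes b_{\lambda+\kappa_0}.$$
The same equation holds for $\sigma^{KT}$. So (4.2) gives $\sigma(b_\eta\otimes c)=\sigma^{KT}(b_\eta\otimes c)$. ∎

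## 5. Cactus commutors on representations

In this section $P$ has finite rank. Call a natural system $\tau_{V,W}$ of automorphisms of $V\otimes W$ a *cocycle* if
$$\tau_{X\otimes Y,\,W}\circ(\tau_{X,Y}\otimes1)=\tau_{X,\,Y\otimes W}\circ(1\otimes\tau_{Y,W}). \tag{5.1}$$
Since $\sigma^D$ is a cactus commutor, naturality shows that $\sigma^D\circ\tau$ is a cactus commutor if and only if $\tau$ is a cocycle.

Call $\tau$ *elementary* if it acts on isotypic components by scalars of the form (1.2). Such a $\tau$ is a cocycle. Indeed, on the $V_\nu$-isotypic part of $V_\kappa\otimes V_\lambda\otimes V_\mu$, both sides of (5.1) act by
$$\frac{z(\kappa)z(\lambda)z(\mu)}{z(\nu)}\,\omega(\kappa,\lambda)\,\omega(\kappa,\mu)\,\omega(\lambda,\mu)\,\chi(\kappa+\lambda+\mu-\nu).$$
The elementary cocycles form a group. By naturality, the product of any cocycle with an elementary one is again a cocycle. We must show that every cocycle is elementary.

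### 5.1. Two descriptions of one operator

Fix a cocycle $\tau$, and write $\tau_{\lambda,\mu}$ for $\tau_{V_\lambda,V_\mu}$. Let $a(\lambda,\mu)$ be its eigenvalue on $v_\lambda\otimes v_\mu$.

Put $M=V_\lambda\otimes V_\mu$ and take $\kappa\succeq\beta$. By Lemma 3.3(ii), $j_\kappa$ identifies $M^\beta$ with $H(V_\kappa\otimes M)^\beta$. So the map (5.1) on $V_\kappa\otimes V_\lambda\otimes V_\mu$ gives an operator $\Phi$ on $M^\beta$. The two sides of (5.1) describe it as follows.

**(L)** The subspace $v_\lambda\otimes V_\mu^\beta$ is identified with $H(V_{\kappa+\lambda}\otimes V_\mu)^\beta$ by the embedding $\iota\otimes 1$. The operator $\Phi$ preserves this subspace, and acts on it as $a(\kappa,\lambda)\,\tau_{\kappa+\lambda,\mu}$.

**(R)** The operator $\Phi$ preserves each $M[\gamma]\cap M^\beta$. There it applies $\tau$ first in depth $\gamma$ and then in depth $\beta-\gamma$. For $\gamma=\beta$ this subspace consists of the singular vectors in $M^\beta$, and $\Phi$ acts on it as $a(\kappa,\lambda+\mu-\beta)\,\tau_{\lambda,\mu}$.

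### 5.2. Normalizing a cocycle

**Lemma 5.1.** *After multiplication by an elementary cocycle, $\tau$ is the identity in every depth $\beta$ with $|\beta|\le1$.*

*Proof.* By (5.1), $a$ is a 2-cocycle on the monoid $P^+\cong\mathbb N^I\times\mathbb Z^r$. Consider the twisted monoid algebra with multiplication $x_\lambda x_\mu=a(\lambda,\mu)x_{\lambda+\mu}$. Rescale each $x_\lambda$ to be an ordered monomial in the generators. This replaces $a$ by a bicharacter, which is trivial if $a$ was symmetric. The rescaling amounts to a factor $z(\lambda)z(\mu)/z(\nu)$, so we may assume that $a$ is a bicharacter. It extends uniquely to $P$.

The depth $\alpha_i$ occurs in $V_\lambda\otimes V_\mu$ exactly when $\lambda(h_i),\mu(h_i)>0$, and then with multiplicity one. Let $t_i(\lambda,\mu)$ be the eigenvalue of $\tau$ on that component.

Suppose $\kappa,\lambda,\mu$ are all positive on $h_i$, and take $\beta=\alpha_i$. The space $M^\beta$ has dimension two. By (L) and (R), $\Phi$ has three pairwise independent eigenvectors in it: $v_\lambda\otimes F_iv_\mu$, $F_i(v_\lambda\otimes v_\mu)$, and the singular vector. So $\Phi$ is a scalar. Computing this scalar from both sides of (5.1) gives
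$$a(\kappa,\lambda)\,t_i(\kappa+\lambda,\mu)=t_i(\kappa,\lambda)\,a(\kappa+\lambda-\alpha_i,\mu)=a(\lambda,\mu)\,t_i(\kappa,\lambda+\mu)=t_i(\lambda,\mu)\,a(\kappa,\lambda+\mu-\alpha_i).$$
Put $\chi_i(\lambda,\mu)=t_i(\lambda,\mu)\,a(\lambda,\alpha_i)\,a(\alpha_i,\mu)/a(\lambda,\mu)$. After cancelling a common factor, these equations become
$$\frac{\chi_i(\kappa+\lambda,\mu)}{a(\lambda,\alpha_i)}=\frac{\chi_i(\kappa,\lambda)}{a(\alpha_i,\lambda)}=\frac{\chi_i(\kappa,\lambda+\mu)}{a(\alpha_i,\lambda)}=\frac{\chi_i(\lambda,\mu)}{a(\lambda,\alpha_i)}. \tag{5.2}$$
The outer terms give $\chi_i(\lambda,\mu)=\chi_i(\kappa+\lambda,\mu)$, which by symmetry also equals $\chi_i(\kappa,\mu)$. So $\chi_i$ is independent of its first argument. The inner terms show in the same way that it is independent of the second. Thus $\chi_i$ is constant, and (5.2) gives $a(\lambda,\alpha_i)=a(\alpha_i,\lambda)$.

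The dominant weights with $\lambda(h_i)>0$ generate $P$. Hence the alternating bicharacter $a(\lambda,\mu)/a(\mu,\lambda)$ descends to $P/Q$. It can be written as $\omega(\lambda,\mu)/\omega(\mu,\lambda)$ for a bicharacter $\omega$ of $P/Q$. To see this, decompose $P/Q$ into cyclic groups with generators $g_k$. Define $\omega(g_k,g_l)$ to be the value of the alternating bicharacter when $k<l$, and $1$ otherwise.

Dividing $\tau$ by $\omega$ makes $a$ symmetric, and a second rescaling makes $a=1$. For the new cocycle, (5.2) says that each $t_i$ is constant. Finally, divide by the character $\chi$ of $Q$ with $\chi(\alpha_i)=t_i$. ∎

### 5.3. Proof of Theorem 1.3

**Lemma 5.2.** *A cocycle which is the identity in all depths of height at most one is the identity.*

*Proof.* Let $|\beta|\ge2$, and assume that $\tau$ is the identity in all depths of smaller height.

First take $\kappa,\lambda\succeq\beta$, with $\mu$ arbitrary. For $w\in V_\mu^\beta$, property (L) lets us write
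$$(\Phi-1)(v_\lambda\otimes w)=v_\lambda\otimes w'.$$
By (R) and induction, this vector lies in $M[0]\oplus M[\beta]$.

Suppose $w'\ne0$. Since $V_\mu$ is irreducible, some product $E$ of $|\beta|-1$ generators $E_k$ has $Ew'\ne0$. Then $Ew'$ is a nonzero multiple of $F_iv_\mu$, for some $i$ with $\beta_i>0$. As $|\beta|-1\ge1$, the operator $E$ kills the singular vectors $M[\beta]\cap M^\beta$. Also $E(v_\lambda\otimes w')=v_\lambda\otimes Ew'$. It follows that $v_\lambda\otimes F_iv_\mu\in M[0]$.

This is impossible. The relevant weight space of $M[0]$ is spanned by $F_i(v_\lambda\otimes v_\mu)$, which has the nonzero term $F_iv_\lambda\otimes v_\mu$. Thus $w'=0$. By (L), $\tau_{\kappa+\lambda,\mu}$ is the identity in depth $\beta$. In other words, $\tau_{\eta,\mu}$ is the identity in depth $\beta$ whenever $\eta\succeq2\beta$.

Now let $\lambda$ be arbitrary, and take $\kappa\succeq2\beta$. By (L) and the previous step, $\Phi$ fixes $v_\lambda\otimes V_\mu^\beta$ pointwise. By (R), the projection $M^\beta\to H(M)^\beta$ intertwines $\Phi$ with $\tau_{\lambda,\mu}$. Its restriction to $v_\lambda\otimes V_\mu^\beta$ is surjective, because $j_\lambda$ is. So $\tau_{\lambda,\mu}$ is the identity in depth $\beta$. ∎

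*Proof of Theorem 1.3.* Lemmas 5.1 and 5.2 show that every cocycle is elementary, which is the first assertion. The second follows because $\sigma^D$ squares to one. ∎

**Comment 5.3.** The argument of this section works over any field containing $\mathbb Q(q)$, for instance $\mathbb C(q)$. Finite rank was used only in Lemma 5.1.

## 6. Future directions

**Question 6.1.** Do Theorems 1.1 and 1.2 hold for quantum Borcherds–Bozec algebras and for quantum covering groups?

Our arguments use only semisimplicity, the presentation of $V_\lambda$, the triangular form of $R$, and (C1)–(C3). However, the computation in Proposition 3.1 would have to be adapted to the extra generators in the first case, and to the extra signs in the second.

**Question 6.2.** Does Theorem 1.3 remain true when $P$ has infinite rank?

By Lemma 5.2, this depends only on the components of depth $0$ and $\alpha_i$.
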